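\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\renewcommand{\thethm}{\thesection.\Alph{thm}}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Lagrangian homological uniqueness without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results} \label{S:Intro}

This paper is about Lagrangian submanifolds of complex projective space
whose first homology is small.

In 1985 Gromov~\cite{Gr} proved that a closed Lagrangian submanifold of
$\C^m$ is never exact. His argument follows the solutions of an equation
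$\dbar u=tg$ on the disc from $t=0$, where they include the constants, to
large $t$, where there are none. Many finer restrictions on Lagrangians
were later obtained from Floer homology. One of them, due to
Seidel~\cite{Se} and Biran~\cite{Bi}, says that a Lagrangian
$L\subset\C P^n$ with $2H_1(L;\Z)=0$ has the mod $2$ cohomology of
$\R P^n$. We show that Gromov's argument is enough to prove this, provided
that one evaluates the solutions at two points of the boundary.

\subsection{Homological uniqueness in $\C P^n$}

All Lagrangian submanifolds below are closed and connected. (Connectedness
is tacit in~\cite{Bi} and explicit in~\cite{BCo,KS}.) Homology and
cohomology have coefficients in $\Z_2$ unless others are shown. We give
$\C P^n$, $n\geq1$, its standard symplectic form, and write $a$ for the
generator of $H^2(\C P^n)$.

\begin{mainthm} \label{T:cpn}
Let $L\subset\C P^n$ be a Lagrangian submanifold with $2H_1(L;\Z)=0$. Then
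there is a class $b\in H^1(L)$ such that
$$H^*(L)=\Z_2[b]/(b^{n+1}) \qquad\text{and}\qquad a|_L=b^2.$$
In particular $H^*(L)\cong H^*(\R P^n)$ as graded algebras, $a|_L$
generates the subalgebra $H^{\mathrm{even}}(L)$, and
$H^{\mathrm{odd}}(L)=H^1(L)\cup H^{\mathrm{even}}(L)$.
\end{mainthm}

This contains both parts of Theorem~A of~\cite{Bi}, where the isomorphism
of algebras is asserted for even $n$. The additive isomorphism goes back to
Seidel~\cite{Se}, and the isomorphism of algebras for all $n$ is due to
Biran and Cornea~\cite{BCo}. Damian~\cite{Da} (for odd $n$) and
Konstantinov and Smith~\cite{KS} went on to determine the homotopy type of
$L$. All these proofs use Floer homology or its pearl complex model. What
is new here is the proof.

\subsection{Lagrangian submanifolds of $\C^m$}

Let $\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$ and $\omega=d\lambda$ be the
standard forms on $\C^m$. A Lagrangian $K\subset\C^m$ carries two
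homomorphisms: the area $A:H_1(K;\Z)\to\R$, given by integrating $\lambda$,
and the Maslov index $\mu:H_1(K;\Z)\to\Z$. We deduce Theorem~\ref{T:cpn} by
elementary topology from the following statement.

\begin{mainthm} \label{T:vanishing}
Let $K\subset\C^m$ be a Lagrangian submanifold. Suppose that $A=\eta\mu$
for some $\eta>0$, and that all values of $\mu$ are divisible by the
positive integer $N$. Then
$$H_k(K)=0 \qquad\text{for}\quad m+2-N\leq k\leq N-2.$$
\end{mainthm}

This too is known from Floer theory. It follows from Oh's spectral
sequence~\cite{Oh}, and is stated by Albers~\cite[Section~2]{Al} for
displaceable monotone Lagrangians. We prove it directly.

\subsection{Methods and ideas}

The Maslov zero solutions of $\dbar u=tg$, $t\geq0$, with boundary on $K$
form a manifold whose boundary is $K$. Evaluation at $1$ and $-1$ maps this
manifold to $K\times K$, and maps its boundary to the diagonal. If it were
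compact, the diagonal would be null-homologous. It is not compact, but a
loss of compactness at one point of the disc spares at least one of the two
evaluations, and the limit is a solution of negative Maslov index. In the
case $N=m$, which is the one relevant to Theorem~\ref{T:cpn}, such
solutions come in one-dimensional families. Their values at $\pm1$ trace
curves in $K$, and cycles of codimension at least two can be moved off these
curves. For such cycles the diagonal behaves as if it were null-homologous,
so their intersection numbers vanish.

The earlier proofs need the Floer complex with its gluing theory, the
invariance of its homology, and its comparison with Morse homology. On top
of that they use a spectral sequence or a module structure over quantum
homology. None of this is needed here. We never compactify a moduli space,
and we need no transversality for holomorphic discs. Apart from elliptic
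regularity, the analytic inputs are the index formula, the Sard--Smale
theorem, and convergence modulo bubbling. These are textbook results that
are already required to define Floer homology.

\subsubsection*{Sources of the ideas}
The equation and the passage to graphs are Gromov's; see~\cite{ALP} for an
exposition. Polterovich~\cite{Po} combined them with an index count to bound
the minimal Maslov number, which is essentially the case $k=0$ of
Theorem~\ref{T:vanishing}. Closest to our argument is the work of
Albers~\cite{Al}, who excludes bubbling by index considerations in the same
range of degrees while constructing maps to and from Floer homology. Moduli
spaces of Gromov's type are used as bordisms, after compactification and
gluing, in~\cite{Ab,ES}. The reduction from $\C P^n$ to $\C^{n+1}$ by a
circle bundle and the Gysin sequence comes from~\cite{BCi,Bi}.
In~\cite{Bi} the group $H^1$ of the circle bundle is read off from a
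differential of the spectral sequence. Theorem~\ref{T:vanishing} does not
see this degree, and we use the Bockstein homomorphism instead (compare the
treatment of the ring structure in~\cite[Section~6.1]{BCo}).

\subsection*{Organization of the paper}
Section~\ref{S:CR} contains the analysis and Section~\ref{S:circle}
describes the circle bundle. Theorems~\ref{T:cpn} and~\ref{T:vanishing} are
proved in Section~\ref{S:Proofs}. In Section~\ref{S:Gen} the same method
gives Theorem~C of~\cite{Bi}, on $\C P^n\times\C P^n$. The remaining
theorems of~\cite{Bi} are not treated here.

\section{The inhomogeneous Cauchy--Riemann equation} \label{S:CR}

Throughout this section $K$, $\eta$ and $N$ are as in
Theorem~\ref{T:vanishing}. Let $D\subset\C$ be the closed unit disc, with
coordinate $z=x+iy$, and put $\dbar=\frac12(\partial_x+i\partial_y)$. Let
$\B$ be the separable Banach manifold of $W^{1,4}$-maps
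$u:(D,\partial D)\to(\C^m,K)$. We write $\mu(u)$ and
$A(u)=\int_Du^*\omega$ for the Maslov index and the area of the boundary
loop. The map $\dbar:\B\to L^4(D,\C^m)$ and the evaluations
$u\mapsto u(\pm1)$ are smooth, being restrictions of bounded linear maps.

\subsection{Standard facts} \label{Sb:facts}

We use the following results, all of which can be found in~\cite{MS}.

\smallskip\noindent\emph{Regularity and index}
\cite[Theorems~B.4.1 and~C.1.10]{MS}. If $u\in\B$ and $\dbar u$ is smooth
on $D$, then so is $u$. For smooth $u\in\B$ the operator
$\dbar:T_u\B\to L^4(D,\C^m)$ is Fredholm of real index $m+\mu(u)$.

\smallskip\noindent\emph{The Sard--Smale theorem} \cite{Sm}. The regular
values of a smooth Fredholm map between separable Banach manifolds are
dense.

\smallskip\noindent\emph{Convergence modulo bubbling}
\cite[Theorem~4.6.1]{MS}. Let $Q$ be a Lagrangian submanifold of a closed
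symplectic manifold $(W,\Omega)$. Let $J_\nu$ be tame almost complex
structures that converge in $C^\infty$ to a tame structure $J$. Let
$U_\nu:(D,\partial D)\to(W,Q)$ be $J_\nu$-holomorphic maps with
$\sup_\nu\int_DU_\nu^*\Omega<\infty$. Then there are a subsequence, a
$J$-holomorphic map $U:(D,\partial D)\to(W,Q)$, a finite set $Z\subset D$
and numbers $e_z>0$, $z\in Z$, such that $U_\nu\to U$ in
$C^\infty_{\mathrm{loc}}(D\setminus Z)$ and
\begin{equation} \label{eq:mass}
\int_{B_z}U_\nu^*\Omega\ \longrightarrow\ \int_{B_z}U^*\Omega+e_z
\qquad\text{for every } z\in Z.
\end{equation}
Here $B_z$ is the intersection of $D$ with a small disc centred at $z$.

\subsection{Transversality}

For a smooth map $g:D\to\C^m$ and an integer $j\leq0$ put
$$\M_j=\bigl\{(t,u)\in[0,\infty)\times\B \bigm| \dbar u=tg,\
\mu(u)=j\bigr\}.$$

\begin{lem} \label{L:trans}
There is a smooth $g$ with $\int_Dg\,dx\,dy\neq0$ for which every $\M_j$,
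$j\leq0$, is a second countable smooth manifold of dimension $m+1+j$ (empty
if this number is negative). The boundary of $\M_0$ consists of the pairs
$(0,u)$ with $u$ constant, and the other $\M_j$ have no boundary.
\end{lem}

\begin{proof}
Let $E$ be the space of series $\sum c_{kl}z^k\bar z^l$, $c_{kl}\in\C^m$,
with finite norm $\sum2^{k+l}|c_{kl}|$. It is a separable Banach space of
smooth maps $D\to\C^m$, and it is dense in $L^4$. Consider
$$\mathcal U=\bigl\{(t,u,g)\in(0,\infty)\times\B\times E \bigm|
\dbar u-tg=0\bigr\}.$$
The derivative of this equation in the variables $(t,u)$ is Fredholm of
index $m+1+\mu(u)$, and its derivative in $g$ has dense image. So the full
derivative is onto, $\mathcal U$ is a Banach manifold, and the projection
$\mathcal U\to E$ is Fredholm of index $m+1+\mu(u)$. By the Sard--Smale
theorem it has a regular value $g$ in the non-empty open set
$\{\int_Dg\neq0\}$. This proves the lemma where $t>0$.

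If $(0,u)\in\M_j$, then $u$ is holomorphic and
$\frac12\int_D|du|^2=A(u)=\eta j\leq0$. Hence $u$ is constant and $j=0$. At
a constant $u$ the kernel of $\dbar:T_u\B\to L^4$ consists of the constants
in $T_uK$, by Schwarz reflection. Its dimension equals the index, so the
operator is onto. By the implicit function theorem, $\M_0$ is a manifold
with boundary $\{t=0\}$ near these points.
\end{proof}

We fix such a $g$ from now on.

\subsection{Compactness}

\begin{lem} \label{L:compact}
Every sequence $(t_\nu,u_\nu)\in\M_0$ has a subsequence for which there are
a finite set $Z\subset D$ and a pair $(t,u)\in\M_j$ such that
$$t_\nu\to t,\qquad u_\nu\to u\ \text{ in }
C^\infty_{\mathrm{loc}}(D\setminus Z),\qquad j\leq-N\cdot\#Z.$$
\end{lem}

\begin{proof}
By Stokes' theorem
$t_\nu\int_Dg\,dx\,dy=\frac1{2i}\int_{\partial D}u_\nu\,dz$. The right side
is bounded because $K$ is compact, so we may assume that $t_\nu\to t$.
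Extend $g$ to a smooth compactly supported map on $\C$, and choose a smooth
$G$ with $\dbar G=g$. The maps $u_\nu-t_\nu G$ are holomorphic, so the
$u_\nu$ are uniformly bounded by the maximum principle.

The graphs $U_\nu(z)=(z,u_\nu(z))$ have boundary on the Lagrangian
$\partial D\times K\subset\C\times\C^m$. They are holomorphic for the almost
complex structures given at the point $(z,w)$ by
$$J_\nu(\zeta,\xi)=\bigl(i\zeta,\ i\xi-2it_\nu\bar\zeta\,g(z)\bigr).$$
For a large constant $c$, the $J_\nu$ and their limit are tamed by
$\Omega=c\,dx\wedge dy\oplus\omega$, and $\int_DU_\nu^*\Omega=c\pi$. The
graphs are uniformly bounded, so we may regard them as curves in the
quotient of $\C\times\C^m$ by a large lattice. Convergence modulo bubbling
therefore applies. The limit is the graph of a map $u\in\B$ with
$\dbar u=tg$, and~\eqref{eq:mass} gives
$$0=\lim A(u_\nu)=A(u)+\sum_{z\in Z}e_z.$$

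It remains to show that $e_z\geq\eta N$, for then
$\mu(u)=A(u)/\eta\leq-N\cdot\#Z$. By~\eqref{eq:mass} and Stokes' theorem,
$$e_z=\lim_{\nu\to\infty}\int_{\partial B_z}(u_\nu^*\lambda-u^*\lambda).$$
The part of $\partial B_z$ inside $D$ contributes zero, since $u_\nu\to u$
smoothly on its closure. As $e_z>0$, the rest of $\partial B_z$ is a
non-empty arc $I\subset\partial D$. The paths $u_\nu|_I$ and $u|_I$ lie in
$K$, and the endpoints of the first converge to those of the second. Joining
the endpoints by short paths in $K$, we get loops in $K$ whose areas tend to
$e_z$. These areas lie in $\eta N\Z$. Hence so does the positive number
$e_z$.
\end{proof}

\section{The Lagrangian circle bundle} \label{S:circle}

Put $m=n+1$ and let $p:S^{2n+1}\to\C P^n$ be the Hopf map, defined on the
unit sphere of $\C^m$. The restriction of $\omega$ to the sphere is the
pull-back of a multiple of the symplectic form of $\C P^n$. So for every
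Lagrangian $L\subset\C P^n$ the circle bundle $\Gamma_L=p^{-1}(L)$ is a
Lagrangian submanifold of $\C^m$. Its mod $2$ Euler class is $a|_L$.

\begin{lem} \label{L:circle}
Suppose that $2H_1(L;\Z)=0$. Then:
\begin{enumerate}
\item On $H_1(\Gamma_L;\Z)$ we have $A=\frac{\pi}{2m}\mu$, and $\mu$ is
divisible by $m$.
\item There is a class $b\in H^1(L)$ with $b^2=a|_L$, such that if $b=0$
then $\mu$ is divisible by $2m$.
\end{enumerate}
\end{lem}

\begin{proof}
A fibre $F(\theta)=e^{i\theta}q$ has area $\pi$. It has Maslov index $2m$,
because $T_{e^{i\theta}q}\Gamma_L=e^{i\theta}T_q\Gamma_L$. The quotient of
$H_1(\Gamma_L;\Z)$ by the class of $F$ is $H_1(L;\Z)$. So every
$\gamma\in H_1(\Gamma_L;\Z)$ satisfies $2\gamma=r[F]$ for some integer $r$,
and then $A(\gamma)=r\pi/2$ and $\mu(\gamma)=rm$. This proves~(1).

The form $2\lambda$ is a connection on $\Gamma_L\to L$, and it is flat
because $\Gamma_L$ is Lagrangian. Its holonomy along $p_*\gamma$ is
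$e^{-2iA(\gamma)}=(-1)^r$. This defines a class $b\in H^1(L)$, and $b=0$
means that $r$ is always even. The complex line bundle associated with
$\Gamma_L$ is $\ell\otimes\C$, where $\ell$ is the real line bundle with
$w_1(\ell)=b$. Therefore $a|_L=w_2(\ell\oplus\ell)=b^2$.
\end{proof}

\section{Proof of the main results} \label{S:Proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:vanishing}}]
The hypothesis on $k$ says that both $k$ and $m-k$ are at most $N-2$. In
particular $m+4\leq2N$, so $\M_j$ is empty for $j\leq-2N$ by
Lemma~\ref{L:trans}. Thus $\M_{-N}$ is the only space of negative index that
can be non-empty. Let
$$S=\{u(1)\mid(t,u)\in\M_{-N}\}\cup\{u(-1)\mid(t,u)\in\M_{-N}\}\subset K.$$
This is the image under a smooth map of a manifold of dimension $m+1-N$.

Take $\alpha\in H_k(K)$ and $\beta\in H_{m-k}(K)$. By Poincar\'e duality it
suffices to show that the intersection number $\alpha\cdot\beta$ is zero.
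Since $(N-2)+(m+1-N)<m$, general position lets us represent $\alpha$ and
$\beta$ by smooth singular cycles whose compact supports $X$ and $Y$ are
disjoint from $S$. Define
$$\ev:\M_0\to K\times K,\qquad \ev(t,u)=\bigl(u(1),u(-1)\bigr).$$

We claim that $\ev^{-1}(X\times Y)$ is compact. Apply Lemma~\ref{L:compact}
to a sequence in this set, and suppose that $Z\neq\emptyset$. The limit
$(t,u)$ then has negative index, so it lies in $\M_{-N}$ and $Z$ is a single
point. At least one of the points $1$ and $-1$ is therefore outside $Z$, so
$u(1)\in X$ or $u(-1)\in Y$. This is impossible, since $u(\pm1)\in S$. Hence
$Z=\emptyset$, the subsequence converges smoothly on $D$, and the claim
follows.

Choose a proper smooth function $\rho:\M_0\to[0,\infty)$, and a regular
value $R$ that exceeds all values of $\rho$ on the compact set
$\partial\M_0\cup\ev^{-1}(X\times Y)$. Then $\{\rho\leq R\}$ is a compact
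manifold with boundary $\partial\M_0\sqcup\rho^{-1}(R)$. The map $\ev$ sends
$\partial\M_0$ diffeomorphically onto the diagonal
$\Delta\subset K\times K$, and it sends $\rho^{-1}(R)$ into the complement
of $X\times Y$. So $\Delta$ is homologous to a cycle disjoint from
$X\times Y$, and
$$\alpha\cdot\beta=[\Delta]\cdot(\alpha\times\beta)=0. \qedhere$$
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:cpn}}]
A circle does not satisfy the hypothesis, so $n\geq2$. Let $m=n+1$, and let
$b$ be the class from Lemma~\ref{L:circle}, so that $a|_L=b^2$. If $b$ were
zero, Theorem~\ref{T:vanishing} with $N=2m$ would give $H_0(\Gamma_L)=0$.
Hence $b\neq0$.

Theorem~\ref{T:vanishing} with $N=m$ gives $H^k(\Gamma_L)=0$ for
$2\leq k\leq n-1$. The Gysin sequence
$H^{k-2}(L)\xrightarrow{\,\cup\,b^2\,}H^k(L)\to H^k(\Gamma_L)$ then shows
that
\begin{equation} \label{eq:gysin}
H^k(L)=b^2\cup H^{k-2}(L)\qquad\text{for}\quad 2\leq k\leq n-1.
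\end{equation}
In particular $\dim H^2(L)\leq1$. (For $n=2$ this holds because $L$ is a
connected surface.)

Since $2H_1(L;\Z)=0$, every homomorphism $H_1(L;\Z)\to\Z_4$ vanishes mod
$2$. So the first arrow in the exact Bockstein sequence
$$H^1(L;\Z_4)\longrightarrow H^1(L)\longrightarrow H^2(L)$$
is zero, and the second is injective. Thus $H^1(L)$ is spanned by $b$.

By~\eqref{eq:gysin} and induction, $H^k(L)$ is spanned by $b^k$ for all
$k\leq n-1$. By Poincar\'e duality $b$ pairs non-trivially with
$H^{n-1}(L)$, so $b^n\neq0$. Therefore $H^*(L)=\Z_2[b]/(b^{n+1})$.
\end{proof}

\section{Generalizations} \label{S:Gen}

Replacing the circle bundle by a torus bundle gives Theorem~C
of~\cite{Bi}. The two factors below carry the same symplectic form.

\begin{thm}
Let $L\subset\C P^n\times\C P^n$ be a Lagrangian submanifold with
$H_1(L;\Z)=0$, and let $v\in H^2(L)$ be the pull-back of $a$ from either
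factor. Then $H^*(L)=\Z_2[v]/(v^{n+1})$.
\end{thm}

\begin{proof}
By symmetry we may take $v$ from the first factor. The preimage $K$ of $L$
in $S^{2n+1}\times S^{2n+1}$ is Lagrangian in $\C^{2n+2}$. The group
$H_1(K;\Z)$ is generated by the orbits of the two circle actions, each of
area $\pi$ and Maslov index $2n+2$. Theorem~\ref{T:vanishing} with
$m=N=2n+2$ gives $H^k(K)=0$ for $2\leq k\leq2n$.

Let $\Gamma$ be the quotient of $K$ by the second circle action. The form
$2\lambda$ is a flat connection on $K\to\Gamma$ with periods in $2\pi\Z$, so
$K\cong\Gamma\times S^1$. By the K\"unneth formula $H^k(\Gamma)=0$ for
$1\leq k\leq2n$. Now $\Gamma\to L$ is a circle bundle with mod $2$ Euler
class $v$. Its Gysin sequence shows that $\cup\,v:H^{k-2}(L)\to H^k(L)$ is
an isomorphism for $2\leq k\leq2n$. As $H^1(L)=0$, the theorem follows.
\end{proof}

\end{document}
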